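\documentclass[a4paper]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tab}{\mathcal{T}}
\newcommand{\Calls}{\mathrm{Calls}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\bs}{\backslash}

\title{Ordered and Parametrized $M$-Tableaux:\\ Exact Bounds on the Reduction of Proof Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The $M$-tableau calculus of Lettmann and Peltier merges literals by means of abstraction variables, and thereby shortens clausal tableaux by one exponential. Two sound and complete extensions are studied. If the abstraction variables are only required to be ordered, the best possible reduction is doubly exponential. If they may take arguments, it is $(r+1)$-fold exponential at nesting rank $r$, hence non-elementary. Given fixed clauses for the Boolean connectives, the second calculus simulates arbitrary cuts polynomially; without additional clauses this is impossible. These results answer the two questions on proof size raised by Lettmann and Peltier.
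\end{abstract}

\section{Introduction}

A clausal tableau is built from instances of the input clauses and from nothing else. This keeps proof search simple, but it makes proofs long. The absence of atomic cuts already costs an exponential \cite{Urq95,APU06}, and the absence of quantified cuts costs more than any fixed tower of exponentials \cite{Sta79,Ore82}. Lettmann and Peltier \cite{LP18} recover part of this loss by sharing. In their \emph{$M$-tableaux}, a disjunction such as $Q(a)\vee Q(b)$ yields one node $Q(\beta)$, where the \emph{abstraction variable} $\beta$ stands for $a$ or $b$. They prove that the calculus is sound and complete, and that it can shorten tableaux by an exponential but not by more. For soundness, an abstraction variable may be used only in the subtree of the node that introduces it. In \cite[Section~8]{LP18} they propose to replace this condition by an order on the abstraction variables, and ask whether the exponential bound would survive. They also set the goal of finding an extension with the power of cuts, that is, with a non-elementary reduction of proof size.

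A small example shows what is at stake. Consider the clauses
\[
P(x,a)\vee P(x,b),\qquad \neg P(x,y)\vee Q(a)\vee Q(b),\qquad \neg P(x,y)\vee\neg Q(x).
\]
Expand them in this order, merging the first clause into $P(x,\alpha)$ and the last two literals of the second into $Q(\beta)$. All branches close if $x$ is replaced by $\beta$ and $y$ by $\alpha$. The calculus of \cite{LP18} forbids this, since $\beta$ then occurs above its introduction. The step is harmless, however: one can choose $\beta$ first and $\alpha$ afterwards. This dependency can be recorded by writing $\alpha(x)$ for $\alpha$, and the occurs check then rules out circular choices. Once abstraction variables have arguments, a further kind of sharing becomes available: the literals $P(a,\alpha(a))$ and $P(b,\alpha(b))$ have the same shape and can themselves be merged. We call the resulting tableaux \emph{parametrized}, and the depth of such nested merging their \emph{rank}.

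We determine the strength of both extensions. An ordered tableau that represents $W$ literals and has $m$ merged nodes can be turned into an ordinary tableau with at most $2W^{2^m}$ nodes (Theorem~\ref{thm:sound}). The exponent $2^m$ is optimal, and the worst case in terms of $W$ alone is $2^{2^{\Theta(W)}}$ (Corollary~\ref{cor:ordered}). So the exponential bound does not survive. For parametrized tableaux of size $N$ and rank $r\ge1$, the worst case is $(r+1)$-fold exponential in $\Theta(N)$; for unbounded rank it is a tower of height $\Theta(N)$ (Corollary~\ref{cor:rank}). Moreover, every refutation with cuts can be simulated with polynomial overhead after adding a set of Boolean clauses that depends only on the predicate symbols (Theorem~\ref{thm:cut}). We also show that some such addition is necessary.

Abstraction variables with arguments are Hilbert's $\varepsilon$-terms restricted to literals, and we borrow ranks, critical formulas and the translation of quantifiers from the $\varepsilon$-calculus \cite{HB39}. It is well known that new function symbols can shorten proofs drastically. Examples are function introduction in resolution \cite{BL92} and liberalized $\delta$-rules in tableaux \cite{BF95,GA99}. An acyclicity condition on eigenvariables, similar to the order considered here, appears in \cite{AB19}. Closest to our simulation is the work of Baaz and Loli\'c \cite{BL24}, who obtain short cut-free proofs in an $\varepsilon$-sequent calculus by adding one tautology for each cut formula to the end-sequent. Our additional clauses do not depend on the proof. Closest to our upper bound is the analysis of the first $\varepsilon$-theorem by Moser and Zach \cite{MZ06}, which counts critical formulas and spends two exponentials per rank. By counting terms along branches we spend one exponential per rank, and we prove a matching lower bound for every rank.

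\section{Notations}

We work in first-order logic without equality, over a finite set $\Sigma$ of function symbols containing a constant $c$ and a finite set $\Omega$ of predicate symbols. A clause is a non-empty finite set of literals, and clause sets are finite. The substitution of $\bar t$ for $\bar x$ is written $[\bar x\bs\bar t]$. We put $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. Logarithms are to base $2$.

An \emph{ordinary tableau} for a clause set $\C$ is a finite tree in which the children of each inner node are labelled by the literals of an instance of a clause of $\C$. The root has no label and is not counted among the nodes. The tableau is \emph{closed} if each branch contains two complementary literals.

The \emph{Herbrand complexity} $H(\C)$ is the least cardinality of an unsatisfiable set of ground instances of clauses of $\C$, or $\infty$ if there is none. It does not change when $\Sigma$ is enlarged, because maximal subterms starting with a new symbol can be replaced by $c$. A closed ordinary tableau for $\C$ has at least $H(\C)$ nodes, even if quantifier-free cuts are allowed.

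\section{A Shared Representation of Literals with Parameters}

We first separate the shape of a group of literals from the node at which they are merged, so that one shape can be used several times.

\begin{definition}[Abstractions]
An \emph{abstraction} $\delta$ consists of:
\begin{itemize}
\item a literal $K_\delta(\bar z;\bar y)$, its \emph{pattern}, whose variables are divided into a non-empty tuple $\bar z=(z_1,\dots,z_p)$ and a tuple $\bar y$ of \emph{parameters};
\item new function symbols $\delta_1,\dots,\delta_p$ of arity $|\bar y|$, its \emph{abstraction functions}.
\end{itemize}
Abstractions are declared one after the other, and a pattern may contain the functions of earlier abstractions. The \emph{rank} of $\delta$, and of each $\delta_i$, is one plus the largest rank of an abstraction function in $K_\delta$ (it is $1$ if there is none).

The tuple $(\delta_1(\bar s),\dots,\delta_p(\bar s))$ is written $\delta(\bar s)$ and is named a \emph{call}. A call \emph{occurs} in an expression if one of its components does.
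\end{definition}

\begin{definition}[Merged Literals]
A \emph{merged literal} is a triple $\langle\delta,\bar s,U\rangle$, where $\delta(\bar s)$ is a call and $U$ is a non-empty finite set of $p$-tuples of terms. Its \emph{members} are the literals $K_\delta(\bar u;\bar s)$ with $\bar u\in U$, and its \emph{head} is $K_\delta(\delta(\bar s);\bar s)$. An ordinary literal is its own head and its only member.
\end{definition}

The terms in $\bar s$ and $U$ may contain abstraction functions of any rank. A substitution acts on $\bar s$ and $U$, so it commutes with taking heads and members.

\begin{example}
Let $\alpha$ have the pattern $P(y,z)$, with parameter $y$. The members of $\langle\alpha,x,\{a,b\}\rangle$ are $P(x,a)$ and $P(x,b)$, and its head is $P(x,\alpha(x))$. The abstraction $\gamma$ with pattern $P(z,\alpha(z))$ has rank $2$. It merges $P(a,\alpha(a))$ and $P(b,\alpha(b))$ into the head $P(\gamma,\alpha(\gamma))$.
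\end{example}

\begin{proposition}\label{prop:choice}
In every structure, the abstraction functions can be interpreted so that the head of a merged literal is true whenever one of its members is.
\end{proposition}

\begin{proof}
Treat the abstractions in the order of their declaration. For each value of $\bar y$, let $\delta(\bar y)$ be a value of $\bar z$ that makes $K_\delta(\bar z;\bar y)$ true, if there is one.
\qed
\end{proof}

\section{Two Tableaux Calculi for Merged Literals}

\begin{definition}[Parametrized Tableau]\label{def:tab}
A \emph{parametrized tableau} for $\C$ is a finite tree whose non-root nodes are labelled by ordinary or merged literals, such that the members of the children of each inner node together form an instance of a clause of $\C$. It is \emph{closed} if each branch contains two complementary heads.
\end{definition}

These are the trees generated from a single root by the following rules.

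\paragraph*{Expansion Rule.} Attach to a leaf the literals of a copy of a clause of $\C$ with fresh variables.

\paragraph*{Instantiation Rule.} Replace a variable by a term throughout the tableau. There is no side condition.

\paragraph*{Merging Rule.} Replace sibling leaves labelled by the ordinary literals $K_\delta(\bar u;\bar s)$, $\bar u\in U$, by one leaf labelled by $\langle\delta,\bar s,U\rangle$.

\medskip
Indeed, the rules preserve the condition of Definition~\ref{def:tab}, and any tree satisfying it can be built from the root downwards.

The \emph{weight} of a tableau is the sum over all nodes of the number of members. Its \emph{rank} is the largest rank of an abstraction function in a head or member; tableaux of rank $0$ are ordinary tableaux. To define the \emph{size}, store all heads and members, and the patterns of all abstractions on which they depend, in a directed acyclic graph in which equal subterms are shared. The size is the weight plus the number of vertices and edges of this graph. It bounds the number of nodes, the number of distinct calls, and the rank.

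We now turn to the relaxed calculus suggested in \cite{LP18}, which needs no new syntax. There, a node is labelled by an \emph{$M$-literal} $\langle L,\bar t,\mathcal S\rangle$. Here $L$ is a possibly negated predicate symbol and $\mathcal S$ is a set of substitutions with a common domain. This domain consists of abstraction variables that occur in $\bar t$ but in no $\bar t\sigma$ with $\sigma\in\mathcal S$. The node \emph{introduces} these variables, and we say that it is \emph{merged} if there is at least one. Its head is $L(\bar t)$ and its members are the literals $L(\bar t\sigma)$. Nodes with $\mathcal S=\emptyset$ stand for false and are omitted.

\begin{definition}[Ordered Tableau]
Consider a tree labelled by $M$-literals in which the members of the children of each inner node form an instance of a clause of $\C$, and no variable is introduced twice. It is an \emph{ordered tableau} for $\C$ if there is a strict order $\prec$ on its merged nodes such that, for distinct merged nodes $\nu$ and $\mu$, we have $\nu\prec\mu$ whenever a variable introduced by $\nu$ occurs in the label of $\mu$. It is \emph{weakly ordered} if this is required only for occurrences in the head of $\mu$. Closure and weight are defined as before.
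\end{definition}

By \cite[Propositions 2--4]{LP18}, every $M$-tableau is ordered by the ancestor relation. Since \cite{LP18} does not fix the details of the relaxation, we shall prove the upper bound for weakly ordered tableaux and the lower bound for ordered ones.

\begin{proposition}\label{prop:embed}
A closed weakly ordered tableau with $m$ merged nodes can be turned into a closed parametrized tableau of rank at most $1$, with the same weight and with $m$ distinct calls.
\end{proposition}

\begin{proof}
Let $\nu$ be a merged node labelled by $\langle L,\bar t,\mathcal S\rangle$. Let $\bar\alpha_\nu$ list the variables it introduces and $\bar y_\nu$ the other variables of $\bar t$. Declare an abstraction $\delta^\nu$ with pattern $L(\bar t)$ and parameters $\bar y_\nu$. Define a substitution $\tau$ by $\bar\alpha_\nu\tau=\delta^\nu(\bar y_\nu\tau)$, by recursion along $\prec$. Relabel $\nu$ by $\langle\delta^\nu,\bar y_\nu\tau,\{\bar\alpha_\nu\sigma\tau\mid\sigma\in\mathcal S\}\rangle$, and apply $\tau$ to the other nodes. The new heads and members are the images of the old ones under $\tau$.
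\qed
\end{proof}

\section{Soundness}

Soundness itself follows from Proposition~\ref{prop:choice}: a model of $\C$ would give a branch all of whose heads are true. To obtain bounds, we transform a parametrized tableau into an ordinary one, removing one rank at a time. The transformation is a version for tableaux of the $\varepsilon$-substitution method, and its lexicographic measure goes back to Ackermann \cite{Ack40}.

For a node $\nu$ of $\tab$, let $\Calls(\nu)$ be the set of calls that occur in a head or member of a child of a proper ancestor of $\nu$. Let $b(\tab)$ be the maximum of $|\Calls(\nu)|$.

\begin{lemma}\label{lem:elim}
Let $\tab$ be a closed ground parametrized tableau for $\C$, of rank $r\ge1$ and weight $W$, and let $b=b(\tab)$. Then $\C$ has a closed ground parametrized tableau $\tab'$ of rank less than $r$ and weight at most $2W^{2^b}$, with $b(\tab')\le b\,2^b$.
\end{lemma}

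\begin{proof}
An abstraction of rank $r$ is \emph{top}, and so are its functions, calls and merged literals. A \emph{state} is a finite map $\rho$ sending top calls $\delta(\bar s)$ to tuples of ground terms of the same length as the call, where neither $\bar s$ nor the value contains a top function. For a ground term $t$, define $t^\rho$ as follows. If $f$ is not top, then $f(\bar t)^\rho=f(\bar t^{\,\rho})$. If $\delta$ is top, then $\delta_i(\bar s)^\rho$ is the $i$-th component of $\rho(\delta(\bar s^\rho))$ if this is defined, and $c$ otherwise. For a call $e=\delta(\bar s)$ we write $e[\rho]$ for the call $\delta(\bar s^\rho)$.

No top function occurs in a clause of $\C$ or in a pattern of rank at most $r$. Hence $t\mapsto t^\rho$ maps clause instances to clause instances, and $K_\delta(\bar u;\bar s)^\rho=K_\delta(\bar u^\rho;\bar s^\rho)$. In particular, it acts on merged literals that are not top, and it commutes with taking their heads and members.

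For each node $\nu$, arrange the top calls of $\Calls(\nu)$ in a list $E(\nu)$. Do this so that every call comes after the top calls occurring in its arguments, siblings have the same list, and this list extends the list of their parent. The root has the empty list.

\smallskip
\textbf{Construction.} Each unfinished branch of $\tab'$ carries a pair $(\nu,\rho)$, consisting of a node of $\tab$ and a state, with two invariants.
\begin{itemize}
\item[(a)] For every head $l$ on the path from the root of $\tab$ to $\nu$, the literal $l^\rho$ is a head on the branch.
\item[(b)] For every $\delta(\bar s)\in\dom(\rho)$, the literal $K_\delta(\rho(\delta(\bar s));\bar s)$ is a head on the branch.
\end{itemize}
We start with the root and the empty state. If $\nu$ is a leaf, the branch is closed by~(a). If some child $\mu$ of $\nu$ has a top label $\langle\delta,\bar s,U\rangle$ with $\delta(\bar s^\rho)\in\dom(\rho)$, we pass to $(\mu,\rho)$ without adding a node; (a) follows from (b). Otherwise, we extend the branch by treating each child $\mu$ of $\nu$ as follows.
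\begin{enumerate}
\item If the label of $\mu$ is not top, add a child labelled by its image under $\rho$, and continue there with $(\mu,\rho)$.
\item If $\mu$ has a top label $\langle\delta,\bar s,U\rangle$, add for each $\bar u\in U$ a child labelled by the ordinary literal $K_\delta(\bar u^\rho;\bar s^\rho)$. Let $\rho'$ extend $\rho$ by $\delta(\bar s^\rho)\mapsto\bar u^\rho$. Write $E(\mu)=(e_1,e_2,\dots)$, and let $j$ be least with $e_j[\rho]=\delta(\bar s^\rho)$. Let $\nu'$ be the deepest ancestor of $\mu$ whose list has fewer than $j$ entries. Continue at the new child with $(\nu',\rho')$. We call this a \emph{backjump from $\mu$}.
\end{enumerate}
The members of the added children form a clause instance. The only invariant that needs checking is (a) after a backjump. By the minimality of $j$ and induction on terms, $t^{\rho'}=t^\rho$ whenever all top calls in $t$ are among $e_1,\dots,e_{j-1}$. This applies to the heads on the path to $\nu'$, and gives (a). It also gives
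\begin{equation}\label{eq:stable}
e_i[\rho']=e_i[\rho]\qquad\text{for } i\le j.
\end{equation}

\textbf{Bounds.} The backjumps divide the construction of a branch into \emph{phases}. During a phase the state $\rho$ is fixed, and we descend in $\tab$ to a node $\mu$ that is a leaf or from which we backjump. Assign to the phase the word in $\{0,1\}^b$ whose $i$-th bit is $1$ iff $E(\mu)$ has an $i$-th entry $e_i$ and $e_i[\rho]\in\dom(\rho)$. After a backjump as above, the next phase ends at a proper descendant of $\nu'$, whose list begins with $e_1,\dots,e_j$. By (\ref{eq:stable}) and the minimality of $j$, the first $j-1$ bits stay the same, while the $j$-th bit changes from $0$ to $1$. So the words increase lexicographically, and a branch has at most $2^b$ phases. In particular the construction terminates.

The part of $\tab'$ built from the start of a phase up to the next backjumps uses each member of each node of $\tab$ at most once. It therefore has weight at most $W$ and ends in at most $W$ backjumps. Since $W\ge2$, the weight of $\tab'$ is at most $W+W^2+\dots+W^{2^b}\le2W^{2^b}$.

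Finally, consider a call occurring in the children added during a phase with state $\rho$ that ends at $\mu$. Either it is $e[\rho]$ for a non-top call $e\in\Calls(\mu)$, or it occurs in a value of $\rho$. In the second case it occurs in the literal that was added to the branch when this value was set, in an earlier phase. So each phase contributes at most $b$ new calls, and $b(\tab')\le b\,2^b$.
\qed
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
\begin{enumerate}
\item If $\C$ has a closed parametrized tableau of size $N$ and rank $r$, then it has a closed ordinary tableau with at most $\exp_{r+1}(2N)$ nodes.
\item If $\C$ has a closed weakly ordered tableau of weight $W$ with $m$ merged nodes, then it has a closed ordinary tableau with at most $2W^{2^m}$ nodes.
\end{enumerate}
In both cases $\C$ is unsatisfiable.
\end{theorem}

\begin{proof}
For the first claim, replace all variables by $c$. Say that an integer $x\ge1$ \emph{bounds} a tableau $\tab$ of weight $W$ if $b(\tab)\le x$ and $2W\le2^x$. The given tableau is bounded by $N$. If $x$ bounds $\tab$, then $x'=x2^x$ bounds the tableau $\tab'$ of Lemma~\ref{lem:elim}, because $4W^{2^x}\le(2W)^{2^x}\le2^{x'}$. Moreover $2x'\le2^{2x}$. After at most $r$ applications of the lemma we get an ordinary tableau bounded by $\exp_r(2N)$.

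For the second claim we may assume $m\ge1$. Apply Proposition~\ref{prop:embed}, replace all variables by $c$, and apply the lemma once, with $b\le m$.
\qed
\end{proof}

\section{Completeness and Simulation of Cuts}

Both calculi are refutationally complete, since they contain the ordinary tableaux. We prove more for the parametrized calculus: it finds short refutations whenever the cut rule does.

A \emph{tableau with cuts} for $\C$ is labelled by sentences built with $\neg$, $\vee$ and $\exists$. A branch may be expanded by a ground instance of a clause of $\C$, or split into $A$ and $\neg A$ for any sentence $A$. The usual rules for $\neg\neg A$, $A\vee A'$ and $\neg(A\vee A')$ are available. From $\neg\exists xA$ one may infer $\neg A[x\bs t]$ for a ground term $t$. From $\exists xA$ one may infer $A[x\bs a]$, where $a\notin\Sigma$ is a constant new to the branch. A branch is closed if it contains a sentence and its negation. The \emph{length} of the tableau is its total number of symbols.

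Take a new unary predicate $T$, new function symbols $\dot\neg$ and $\dot\vee$, and a new function symbol $\dot P$ for each $P\in\Omega$. Let $\B$ consist of the following clauses, the last two for each $P\in\Omega$:
\begin{gather*}
T(x)\vee T(\dot\neg x),\qquad \neg T(x)\vee\neg T(\dot\neg x),\\
\neg T(x\mathbin{\dot\vee}y)\vee T(x)\vee T(y),\qquad
\neg T(x)\vee T(x\mathbin{\dot\vee}y),\qquad
\neg T(y)\vee T(x\mathbin{\dot\vee}y),\\
\neg P(\bar x)\vee T(\dot P(\bar x)),\qquad P(\bar x)\vee\neg T(\dot P(\bar x)).
\end{gather*}
These clauses supply propositional reasoning, including quantifier-free cuts. They do not save a single clause instance:

\begin{proposition}\label{prop:herbrand}
$H(\C\cup\B)=H(\C)$. In particular, $\C\cup\B$ is satisfiable iff $\C$ is.
\end{proposition}

\begin{proof}
Any truth assignment to the ground atoms with predicates in $\Omega$ extends to one satisfying all ground instances of $\B$: define $T(t)$ by recursion on $t$. Hence an unsatisfiable set of ground instances of $\C\cup\B$ remains unsatisfiable when the instances of $\B$ are removed.
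\qed
\end{proof}

From now on we drop the dots and identify quantifier-free formulas with terms. The connectives $\wedge$, $\to$ and $\leftrightarrow$ are abbreviations. A branch \emph{holds} a term $F$ if $T(F)$ is one of its heads. If $\delta$ has the pattern $T(K(\bar z;\bar y))$, we call $\delta$ an abstraction \emph{for} $K$. Its \emph{critical formulas} are the terms $K(\bar u;\bar s)\to K(\delta(\bar s);\bar s)$.

\begin{lemma}\label{lem:macro}
A branch of a parametrized tableau for $\C\cup\B$ can be extended so that all new branches are closed, except for:
\begin{enumerate}
\item two branches holding $F$ and $\neg F$, for any given $F$;
\item or $q\ge0$ branches holding $G_1,\dots,G_q$ respectively, if the branch holds $F_1,\dots,F_p$ and $\bigwedge_iF_i\to\bigvee_jG_j$ is a substitution instance of a propositional tautology of bounded length;
\item or one branch holding a given critical formula;
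\item or $p$ branches holding $l_1,\dots,l_p$ respectively, if $l_1\vee\dots\vee l_p$ is an instance of a clause of $\C$.
\end{enumerate}
The added weight is $O(p)$ in the last case and $O(1)$ in the others. The same bounds hold for the added size, not counting the terms and atoms named in the statement.
\end{lemma}

\begin{proof}
(1) Expand by $T(F)\vee T(\neg F)$. We call this a \emph{split} on $F$.

(2) Split on $G_1$, then on $G_2$ in the branch holding $\neg G_1$, and so on. The last branch holds all $F_i$ and all $\neg G_j$. These heads contradict the instances of the first five clauses of $\B$ that correspond to the subformulas of the tautology and to the $\neg G_j$. There is a bounded number of such instances, and expanding by all of them closes the branch.

(3) Let $X$ be the critical formula $F\to F'$, with $F=K(\bar u;\bar s)$. Split on $X$. In the branch holding $\neg X$, split on $F$ and apply the Merging rule to the leaf $T(F)$ with $U=\{\bar u\}$, so that its head becomes $T(F')$. One new branch holds $\neg X$ and $F'$, and the other holds $\neg X$ and $\neg F$. Close both by (2).

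(4) Expand by the instance. Below $P(\bar t)$, expand by the corresponding instance of the sixth clause of $\B$. Below $\neg P(\bar t)$, split on $P(\bar t)$ and close the branch holding $P(\bar t)$ with the seventh clause.
\qed
\end{proof}

\begin{theorem}[Simulation of Cuts]\label{thm:cut}
Suppose that $\C$ has a closed tableau with cuts of length $M$, whose cut formulas have quantifier depth at most $r$. Then $\C\cup\B$ has a closed parametrized tableau of weight $O(M)$, size $O(M^3)$ and rank at most $r$.
\end{theorem}

\begin{proof}
We adapt the embedding of predicate logic into the $\varepsilon$-calculus \cite{HB39,MZ06}. Vacuous quantifiers are deleted first. Given $\exists xA$, let $\bar s$ list, from left to right, the maximal term occurrences that contain no variable bound in $\exists xA$. Replacing them by distinct variables $y_1,y_2,\dots$ gives the \emph{matrix} $\exists xA_0$, so that $A=A_0[\bar y\bs\bar s]$. Matrices are taken up to renaming of bound variables. Substituting terms for free variables of a formula does not change its matrix.

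By induction on the number of logical symbols, we define a quantifier-free formula $A^*$ for each formula $A$, and one abstraction for each matrix. The map $^*$ fixes atoms and commutes with $\neg$ and $\vee$. To the matrix $\exists xA_0$ we assign an abstraction $\delta$ for $A_0^*(x;\bar y)$, and we put
\[
(\exists xA)^*=A^*[x\bs\delta(\bar s)].
\]
The same induction shows that $(A\theta)^*=A^*\theta$ for every substitution $\theta$, and that the rank of $\delta$ is at most the quantifier depth of $\exists xA$. Consequently $(A[x\bs t])^*\to(\exists xA)^*$ is the critical formula $A_0^*(t;\bar s)\to A_0^*(\delta(\bar s);\bar s)$.

Rename the constants of the given tableau so that each constant $a$ introduced by a step from $\exists xA$ to $A[x\bs a]$ occurs only in the subtree starting with this conclusion. Regard all constants outside $\Sigma$ as variables. Define a substitution $\tau$ from the root downwards by $a\tau=\delta(\bar s\tau)$, where $\delta$ and $\bar s$ belong to $\exists xA$ as above. Then $(A[x\bs a])^*\tau=(\exists xA)^*\tau$.

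We now follow the given tableau, keeping for each of its branches one branch that holds $A^*\tau$ for all sentences $A$ on it. Cuts and clause expansions are simulated by parts (1) and (4) of Lemma~\ref{lem:macro}. Propositional rules and closure are simulated by part (2), and the rule for $\neg\exists$ by parts (3) and (2). The rule for $\exists$ needs no step. The total weight is $O(M)$.

If $A$ has length $l$, then $A^*$ has a graph of size $O(l^2)$: for each quantifier, all occurrences of its variable point to one new vertex with at most $l$ arguments. The abstractions on which $A^*$ depends are those of the matrices of subformulas of $A$. There are at most $l$ of them, each with a pattern of size $O(l^2)$. Applying $\tau$ only redirects edges. So the total size is $O(M^3)$.
\qed
\end{proof}

It is natural to ask whether $\B$ can be omitted. It cannot, for two independent reasons. For a new unary predicate $D$, let $\C^D$ be obtained from $\C$ by adding $\neg D(x)$ to each clause for each of its variables $x$, and by adding the clauses $\neg D(x_1)\vee\dots\vee\neg D(x_p)\vee D(f(x_1,\dots,x_p))$ for all $f\in\Sigma$.

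\begin{proposition}\label{prop:needed}
\begin{enumerate}
\item If $\C$ is ground, every closed parametrized tableau for $\C$ can be turned into a closed ordinary tableau with no more nodes.
\item For any $\C$, every closed parametrized tableau for $\C^D$ has at least $H(\C)$ nodes.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that two nodes have complementary heads. By Proposition~\ref{prop:choice}, no structure satisfies a member of each. The members are ground literals over $\Sigma$, so each member of one node is complementary to each member of the other. Hence both nodes have a single member. A node with several members is thus never used to close a branch. We may delete it, together with the subtrees of its siblings, and attach its children to its parent. When no such node is left, we replace each label by its only member.

(2) We may assume that the tableau is ground. Call an abstraction function \emph{positive} or \emph{negative} if its pattern has the form $D(t)$ or $\neg D(t)$, respectively. Let $t^\circ$ be the result of replacing by $c$ all maximal subterms of $t$ that start with a positive function. A ground term $t$ is \emph{pure} if $t^\circ$ is a term over $\Sigma$. Let $G$ consist of the clauses $(C\theta)^\circ$, where $C\in\C$, the tableau uses the instance under $\theta$ of the corresponding clause of $\C^D$, and $x\theta$ is pure for all variables $x$ of $C$. It suffices to show that $G$ is unsatisfiable.

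Suppose that $G$ has a model. In it, give the positive and negative functions the constant value of $c$, and interpret the other abstraction functions as in Proposition~\ref{prop:choice}. This assigns truth values to the ground atoms with predicates in $\Omega$. Declare $D(t)$ true iff $t$ is pure. Since $t$ and $t^\circ$ have the same value, all clause instances in the tableau are true under this assignment.

We claim that a node with a true member has a true head. This needs proof only for patterns $D(t)$ and $\neg D(t)$. After applying $^\circ$, the argument of a member is $t^\circ[\bar z\bs\bar u^\circ,\bar y\bs\bar s^\circ]$. For a positive function, the head has $c$ in place of each component of $\bar u^\circ$, which preserves purity. For a negative function, either some $z_i$ occurs in $t^\circ$ and the argument of the head is not pure, or none does and the head has the same truth value as the member. This proves the claim. So some branch has only true heads, which contradicts closure.
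\qed
\end{proof}

\begin{remark}
Cook's sets of $2^n$ propositional clauses have refutations with atomic cuts of length $2^{O(n)}$, but their closed ordinary tableaux have $2^{2^{\Omega(n)}}$ nodes \cite{Urq95,APU06}. So the first part excludes a polynomial simulation of cuts without additional clauses. Its proof applies to any calculus with trees as in Definition~\ref{def:tab} that satisfies Proposition~\ref{prop:choice}, however the heads are formed. For our calculus, the second part excludes even an elementary simulation. Indeed, relativizing the quantifiers to $D$ turns a tableau with cuts for $\C$ into one for $\C^D$ with polynomial overhead, while $H(\C)$ has no elementary bound in the length of such a tableau \cite{Sta79,Ore82}.
\end{remark}

\section{A Doubly Exponentially Compressed Tableau}

We show that the second bound of Theorem~\ref{thm:sound} is optimal. Counting clause instances cannot show this. In an ordered tableau of weight $W$, one can pick a substitution at each merged node, in the order $\prec$, so that the head is true if some member is. There are at most $2^W$ ways to pick, so $H(\C)\le W2^W$. Our example instead exploits the lack of atomic cuts in ordinary tableaux, as Cook's sets do.

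Let $n\ge1$ and $k\ge2$, and let $\Sigma$ be the set of constants $[k]=\{1,\dots,k\}$. Write $\bar x=(x_1,\dots,x_n)$ and $\Gamma_i=\bigvee_{p=1}^4\neg S_i^p(\bar x)$. The set $\mathcal D_{n,k}$ consists of the unit clauses $S_n^p(\bar x)$ and $\neg R_0(y)$ and of the clauses
\begin{align*}
A_i&=\Gamma_i\vee\textstyle\bigvee_{a\in[k]}R_i(x_1,\dots,x_{i-1},a) &&(0\le i\le n),\\
B_i^p&=\Gamma_i\vee\neg R_i(x_1,\dots,x_i)\vee S_{i-1}^p(\bar x) &&(1\le i\le n),
\end{align*}
where $1\le p\le4$, and $R_0$ and $R_1$ are unary.

\begin{theorem}\label{thm:ordered}
The set $\mathcal D_{n,k}$ has a closed ordered tableau with $n$ merged nodes and weight $(n+2)k+28n+8$. Every closed ordinary tableau for $\mathcal D_{n,k}$ has at least $k^\lambda$ leaves, where
\[
\lambda=1+\sum_{d=0}^{n-1}(2-1/k)^d.
\]
\end{theorem}

\begin{proof}
\textbf{The ordered tableau.} In all clause copies, instantiate $\bar x$ by $\bar\alpha=(\alpha_1,\dots,\alpha_n)$. Start with the four units $S_n^p(\bar\alpha)$. For $i=n,\dots,1$, expand the open branch by $A_i$, with the positive literals represented by the single node
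\[
\langle R_i,(\alpha_1,\dots,\alpha_i),\{[\alpha_i\bs a]\mid a\in[k]\}\rangle,
\]
and then by $B_i^1,\dots,B_i^4$. Each expansion leaves one open branch, and after round $i$ this branch contains all four literals $S_{i-1}^p(\bar\alpha)$. Finally, expand by $A_0$ and close each of the $k$ branches $R_0(a)$ with $\neg R_0(a)$. The weight is $4+n(k+28)+4+2k$. Ordering the merged nodes by increasing $i$ shows that the tableau is ordered.

\smallskip
\textbf{A random walk.} Let $\tab$ be a closed ordinary tableau for $\mathcal D_{n,k}$ with $\ell$ leaves. We may assume that it is ground and that siblings have distinct labels. Tuples of constants are regarded as words over $[k]$. For each word $u$ of length less than $n$, choose $\xi(u)\in[k]$ uniformly and independently. Let $R_0$ be false everywhere. For $i\ge1$, let $R_i(ua)$ be true iff $\xi(u)=a$. Let $S_i^p(w)$ be true iff $R_j(w_1\cdots w_j)$ is true for all $j>i$.

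We walk down $\tab$ along true literals, and access $\xi$ only by \emph{tests} $(u,a)$, which succeed iff $\xi(u)=a$. At a node expanded by a unit clause, we move to the only child. At a node expanded by $A_i$ or $B_i^p$ with $\bar x=w$, we make the \emph{initial tests} $(w_1\cdots w_{j-1},w_j)$ for $j=n,n-1,\dots,i+1$, in this order, until one fails.
\begin{itemize}
\item If one fails, all four children coming from $\Gamma_i$ are true. We move to one whose subtree has the fewest leaves.
\item If none fails and $i=0$, we stop.
\item If none fails and $i\ge1$, we test $(u,w_i)$, where $u=w_1\cdots w_{i-1}$. For $B_i^p$, we move to $S_{i-1}^p(w)$ on success and to $\neg R_i(uw_i)$ on failure. For $A_i$, we go on testing $u$ with the other letters, in increasing order, until some test on $u$ has succeeded in this step. Then we move to $R_i(u\,\xi(u))$.
\end{itemize}
As $\tab$ is closed, the walk never reaches a leaf. So it stops at a node expanded by $A_0$. Let $X$ be the \emph{record} of all tests and their results, and $\Ent(X)$ its entropy. The theorem follows from the inequalities
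\[
(\lambda-1)\log k\ \le\ \Ent(X)\ \le\ \log(\ell/k).
\]

\textbf{The right inequality.} Let $\ell(\nu)$ be the number of leaves in the subtree of $\nu$. We prove by induction on the height of this subtree that, conditioned on any partial record with which the walk arrives at $\nu$, the rest of the record has entropy at most $\log(\ell(\nu)/k)$. For unit clauses this is immediate.

Conditioned on the partial record, the values $\xi(u)$ are independent and uniform on subsets of $[k]$. The initial tests at $\nu$ concern distinct words, and each is either certain to succeed or succeeds with probability at most $1/2$. Let $\pi_1,\dots,\pi_h\le1/2$ be the success probabilities of the tests of the second kind. Condition on the event that one of them fails, and let $Z$ be the index of the first failure. Then, for $t\le h$,
\[
\Pr[Z>t]=\pi_1\cdots\pi_t\,\frac{1-\pi_{t+1}\cdots\pi_h}{1-\pi_1\cdots\pi_h}\le2^{-t}.
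\]
Gibbs' inequality, applied with the distribution $(2^{-t})_{t\ge1}$, gives $\Ent(Z)\le\mathbb E Z\le2$. Let $\ell_0$ be the total number of leaves in the subtrees of the four children from $\Gamma_i$. By the induction hypothesis, the entropy conditioned on the failure of an initial test is at most $2+\log(\ell_0/4k)=\log(\ell_0/k)$.

Every other outcome of the step either leads to a child of its own or stops the walk. In the latter case no entropy remains, and we assign to the outcome the $k$ children $R_0(a)$, whose subtrees have at least $k$ leaves. The step thus divides into cases $g$ of probability $q_g>0$ and conditional entropy at most $\log(\ell_g/k)$, where $\sum_g\ell_g\le\ell(\nu)$. By the chain rule and concavity, the entropy is at most $\sum_gq_g\log\bigl(\ell_g/(kq_g)\bigr)\le\log(\ell(\nu)/k)$.

\smallskip
\textbf{The left inequality.} Call all words of length $n$ \emph{complete}. Call a shorter word $u$ complete if $X$ contains a successful test $(u,a)$ such that $ua$ is complete. The last step of the walk makes the empty word complete.

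Tests are made from long words to short ones, so the first test $(u,a)$ ever made on a word $u$ has $ua$ complete. If $u$ is complete, then so is $u\,\xi(u)$. If the first test on $u$ fails, then $u$ has a complete extension $ua$ with $a\ne\xi(u)$. Hence, for $|u|<n$,
\[
|\{a\mid ua\text{ is complete}\}|\ \ge\ \mathbf 1[u\text{ is complete}]+\mathbf 1[u\text{ is tested and its first test fails}].
\]
The first test on $u$ fails with probability $1-1/k$, whatever has happened before it, and a complete word $u$ has been tested. So the expectation of the right-hand side is at least $(2-1/k)\Pr[u\text{ is complete}]$. By induction, the expected number of complete words of length $d$ is at least $(2-1/k)^d$.

A record with $q$ complete words of length less than $n$ determines at least $q$ values of $\xi$, so its probability is at most $k^{-q}$. Therefore $\Ent(X)\ge\mathbb E[q]\log k\ge(\lambda-1)\log k$.
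\qed
\end{proof}

\begin{corollary}\label{cor:ordered}
Among the clause sets with a closed ordered tableau of weight at most $W$, the worst-case number of nodes of a smallest closed ordinary tableau is $2^{2^{\Theta(W)}}$. If the number $m\ge1$ of merged nodes is fixed, it is $\Theta(W^{2^m})$. The same holds for weakly ordered tableaux.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:sound}, since $m\le W$. For $k=2$, the weight in Theorem~\ref{thm:ordered} is $30n+12$ and $\lambda=2(3/2)^n-1$. For fixed $n=m$, the weight is linear in $k$ and $\lambda=2^m-O(1/k)$, so that $k^\lambda=(1-o(1))\,k^{2^m}$.
\qed
\end{proof}

\section{A Non-Elementarily Compressed Tableau}

We finally show that the first bound of Theorem~\ref{thm:sound} is optimal for every rank. Let $\approx$ be an ordinary binary predicate. Let $\mathcal A$ consist of the clauses stating that $\approx$ is reflexive, symmetric and transitive, and of the following clauses, some of which are written as implications:
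\begin{gather*}
x\approx x'\wedge y\approx y'\to h(x,y)\approx h(x',y'),\qquad
x\approx x'\wedge Q(x,y)\to Q(x',y),\\
h(0,y)\approx\suc y,\qquad h(\suc x,y)\approx h(x,h(x,y)),\\
Q(0,0),\qquad Q(x,y)\to Q(\suc x,fy)\vee Q(\suc x,gy).
\end{gather*}
Write $\underline i$ for $\suc^i0$. For $n,r\ge1$, put $t_0=\underline n$ and $t_{i+1}=h(t_i,0)$, and let
\[
\C_{r,n}=\mathcal A\cup\{\neg Q(t_r,y)\}\cup\B .
\]
Only the unit clause $\neg Q(t_r,y)$ depends on $r$ and $n$.

\begin{theorem}\label{thm:rank}
The set $\C_{r,n}$ has a closed parametrized tableau of rank at most $r$ and size $O(n+r)$, where the implied constant is absolute. On the other hand, $H(\C_{r,n})\ge\exp_{r+1}(n)$.
\end{theorem}

The formulas $J_j$ in the proof follow the classical jump construction of Gentzen, variants of which underlie the lower bounds for cut elimination (see \cite{Sta79,Ore82,Pud98}). Two further devices make the bound exact: abbreviations that keep these formulas of bounded size without raising the rank, and a binary search that avoids one more jump.

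\begin{proof}
\textbf{Herbrand complexity.} By Proposition~\ref{prop:herbrand} we may ignore $\B$. Over the natural numbers, interpret $\approx$ as equality, $0$ and $\suc$ as usual, and put $h(x,y)=2^x+y$, $fy=2y$ and $gy=2y+1$. The value of $t_r$ is $L=\exp_r(n)$. For $0\le v<2^L$, let $Q(x,y)$ hold iff $y=\lfloor2^{x-L}v\rfloor$. This satisfies $\mathcal A$, and a ground instance $\neg Q(t_r,u)$ is false only if $u$ has the value $v$. The values of terms do not depend on $v$. So an unsatisfiable set of ground instances contains a different instance of $\neg Q(t_r,y)$ for each of the $2^L$ values of $v$.

\smallskip
\textbf{Steps.} We build a tableau with one open branch. In one \emph{step} we \emph{derive} a formula, that is, we make the branch hold it. The formula may be a critical formula, or a consequence of derived formulas by a tautology of bounded length. It may also be an instance $F$ of a clause of $\mathcal A\cup\{\neg Q(t_r,y)\}$: split on $F$, and close the branch holding $\neg F$ by parts (4) and (2) of Lemma~\ref{lem:macro}. Each formula below consists of a bounded number of symbols applied to numerals $\underline i$ with $i\le n$ and to terms already in use. By the lemma, it is therefore enough to reach a contradiction in $O(n+r)$ steps.

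\smallskip
\textbf{The formulas $J_j$.} Let $\alpha^1$ be an abstraction for $Q(y,z)$ with parameter $y$, and put $J_1(y)=Q(y,\alpha^1(y))$. For $1\le j<r$, declare two abstractions with parameter $y$,
\[
\pi^j\ \text{ for }\ z\leftrightarrow J_j(y),\qquad\quad
\alpha^{j+1}\ \text{ for }\ \neg\bigl(J_j(z)\to J_j(h(y,z))\bigr),
\]
and put
\[
J_{j+1}(y)\ =\ \pi^j(\alpha^{j+1}(y))\to\pi^j(h(y,\alpha^{j+1}(y))).
\]
The terms $J_j(y)$ have bounded size, and their abstraction functions have rank $j$. For any term $t$, the critical formula of $\pi^j$ with $J_j(t)$ in place of $z$ yields $\pi^j(t)\leftrightarrow J_j(t)$. Together with the critical formulas of $\alpha^{j+1}$, this gives the following in a bounded number of steps, for any terms $t$ and $u$:
\begin{gather}
\bigl(J_j(v)\to J_j(h(t,v))\bigr)\to J_{j+1}(t),\qquad\text{where }v=\alpha^{j+1}(t),\label{eq:intro}\\
J_{j+1}(t)\wedge J_j(u)\to J_j(h(t,u)).\label{eq:use}
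\end{gather}

\textbf{Closure properties.} For $j\le r$, let $G_j(x,x')$ be the formula
\[
J_j(0)\ \wedge\ \bigl(J_j(x)\to J_j(\suc x)\bigr)\ \wedge\ \bigl(x\approx x'\wedge J_j(x)\to J_j(x')\bigr).
\]
Any instance of $G_1$ follows in a bounded number of steps from the three clauses for $Q$ in $\mathcal A$ and the critical formulas $Q(t,u)\to J_1(t)$.

For $j=1,\dots,r-1$ in turn, we do the following. Declare an abstraction $\gamma^j$ for $\neg G_j(z_1,z_2)$, without parameters. It has rank $j+1$. Derive the single instance $G_j(\gamma^j_1,\gamma^j_2)$. From then on, any instance of $G_j$ follows in two steps, by a critical formula of $\gamma^j$. Any instance $G_{j+1}(t,t')$ now follows in a number of steps that does not depend on $j$. Indeed, its three conjuncts are obtained by (\ref{eq:intro}) as follows.
\begin{itemize}
\item Let $v=\alpha^{j+1}(0)$. By $G_j$, the formula $J_j(v)$ implies $J_j(\suc v)$, and hence $J_j(h(0,v))$. This gives $J_{j+1}(0)$.
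\item Let $v=\alpha^{j+1}(\suc t)$. By two uses of (\ref{eq:use}), $J_{j+1}(t)$ and $J_j(v)$ imply $J_j(h(t,h(t,v)))$, and hence $J_j(h(\suc t,v))$ by $G_j$. This gives $J_{j+1}(t)\to J_{j+1}(\suc t)$.
\item Let $v=\alpha^{j+1}(t')$. By (\ref{eq:use}), $J_{j+1}(t)$ and $J_j(v)$ imply $J_j(h(t,v))$. Together with $t\approx t'$ and $G_j$, this implies $J_j(h(t',v))$. This gives the third conjunct.
\end{itemize}
So after $O(r)$ steps, any instance of any $G_j$ with $j\le r$ is available in a bounded number of further steps.

\smallskip
\textbf{Binary search.} Let $F_i(u)$ be $J_r(u)\to J_r(h(\underline i,u))$. We derive $F_n(0)$ in $O(n)$ steps. Let $\kappa$ be an abstraction for
\[
(y_0\to z\approx y_1)\wedge(\neg y_0\to z\approx y_2),
\]
with parameters $y_0,y_1,y_2$. It has rank $1$. Put $u_n=0$ and, for $i=n-1,\dots,0$,
\[
v_i=h(\underline i,u_{i+1}),\qquad u_i=\kappa(J_r(v_i),v_i,u_{i+1}).
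\]
Reflexivity and the two critical formulas of $\kappa$ with $v_i$ and $u_{i+1}$ in place of $z$ yield
\[
J_r(v_i)\to u_i\approx v_i\qquad\text{and}\qquad\neg J_r(v_i)\to u_i\approx u_{i+1}.
\]
We claim that $F_i(u_i)\to F_{i+1}(u_{i+1})$ follows in a bounded number of steps. Assume $F_i(u_i)$ and $J_r(u_{i+1})$. Whether or not $J_r(v_i)$ holds, $G_r$ gives $J_r(u_i)$, and hence $J_r(h(\underline i,u_i))$. If $J_r(v_i)$ were false, we would have $h(\underline i,u_i)\approx v_i$, and $G_r$ would give $J_r(v_i)$. So $J_r(v_i)$ is true, and $h(\underline i,u_i)\approx h(\underline i,v_i)\approx h(\underline{i+1},u_{i+1})$. By $G_r$ we get $J_r(h(\underline{i+1},u_{i+1}))$, as claimed. The formula $F_0(u_0)$ follows from $G_r$ and $h(0,u_0)\approx\suc u_0$. Thus we obtain $F_n(0)$.

\smallskip
\textbf{Conclusion.} From $F_n(0)$ and $J_r(0)$ we get $J_r(t_1)$. By (\ref{eq:use}) with $u=0$, we get in turn $J_{r-1}(t_2),\dots,J_1(t_r)$. The last formula is $Q(t_r,\alpha^1(t_r))$, which contradicts an instance of $\neg Q(t_r,y)$. All abstractions used have rank at most $r$.
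\qed
\end{proof}

\begin{corollary}\label{cor:rank}
Let $\Phi_r(N)$ be the worst-case number of nodes of a smallest closed ordinary tableau, among the clause sets with a closed parametrized tableau of rank at most $r$ and size at most $N$. There is a constant $\epsilon>0$ such that
\[
\exp_{r+1}(\epsilon N)\ \le\ \Phi_r(N)\ \le\ \exp_{r+1}(2N)\qquad\text{whenever }1\le r\le\epsilon N.
\]
If the rank is unrestricted, the worst case is a tower of twos of height $\Theta(N)$. These bounds remain valid if ordinary tableaux may use quantifier-free cuts.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sound}, and Theorem~\ref{thm:rank} with $n=\lceil\epsilon N\rceil$. Since $n+r\le3\epsilon N$, the size is at most $N$ when $\epsilon$ is small enough. For unrestricted rank, use $r=\lfloor\epsilon N\rfloor$ in the lower bound and $r\le N$ in the upper bound. The last claim holds because the lower bound concerns Herbrand complexity.
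\qed
\end{proof}

\begin{remark}
Each rank is exponentially stronger than the previous one. A closed parametrized tableau for $\C_{r,n}$ of size $N$ and rank less than $r$ satisfies $\exp_r(2N)\ge\exp_{r+1}(n)$, so $N\ge2^{n-1}$.
\end{remark}

\section{Future Work}

Our results concern the size of refutations, not the cost of finding them. The ordered calculus looks the easier one to implement. It only adds an acyclicity test to the calculus of \cite{LP18}, and the merged nodes in Theorem~\ref{thm:ordered} are obtained simply by grouping the literals of an input clause that have the same predicate. At higher ranks, choosing a pattern resembles choosing a cut formula, and it remains to be seen whether useful patterns can be found during search, for instance by anti-unification. We have also not addressed the converse of Theorem~\ref{thm:cut}, that is, the cost of translating parametrized tableaux into tableaux with cuts.

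\begin{thebibliography}{99}

\bibitem{Ack40}
W.~Ackermann.
Zur Widerspruchsfreiheit der Zahlentheorie.
\emph{Math. Ann.}, 117:162--194, 1940.

\bibitem{AB19}
J.~P. Aguilera and M.~Baaz.
Unsound inferences make proofs shorter.
\emph{J. Symb. Log.}, 84(1):102--122, 2019.

\bibitem{APU06}
N.~H. Arai, T.~Pitassi, and A.~Urquhart.
The complexity of analytic tableaux.
\emph{J. Symb. Log.}, 71(3):777--790, 2006.

\bibitem{BF95}
M.~Baaz and C.~G. Ferm\"uller.
Non-elementary speedups between different versions of tableaux.
In \emph{TABLEAUX 1995}, LNCS 918, pages 217--230. Springer, 1995.

\bibitem{BL92}
M.~Baaz and A.~Leitsch.
Complexity of resolution proofs and function introduction.
\emph{Ann. Pure Appl. Logic}, 57(3):181--215, 1992.

\bibitem{BL24}
M.~Baaz and A.~Loli\'c.
Epsilon calculus provides shorter cut-free proofs.
arXiv:2401.09183, 2024.

\bibitem{GA99}
M.~Giese and W.~Ahrendt.
Hilbert's $\varepsilon$-terms in automated theorem proving.
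In \emph{TABLEAUX 1999}, LNCS 1617, pages 171--185. Springer, 1999.

\bibitem{HB39}
D.~Hilbert and P.~Bernays.
\emph{Grundlagen der Mathematik}, volume~2.
Springer, 1939.

\bibitem{LP18}
M.~P. Lettmann and N.~Peltier.
A tableaux calculus for reducing proof size.
arXiv:1801.04163, 2018.

\bibitem{MZ06}
G.~Moser and R.~Zach.
The epsilon calculus and Herbrand complexity.
\emph{Studia Logica}, 82(1):133--155, 2006.

\bibitem{Ore82}
V.~P. Orevkov.
Lower bounds for increasing complexity of derivations after cut elimination.
\emph{J. Soviet Math.}, 20:2337--2350, 1982.

\bibitem{Pud98}
P.~Pudl\'ak.
The lengths of proofs.
In S.~R. Buss, editor, \emph{Handbook of Proof Theory}, pages 547--637. Elsevier, 1998.

\bibitem{Sta79}
R.~Statman.
Lower bounds on Herbrand's theorem.
\emph{Proc. Amer. Math. Soc.}, 75(1):104--107, 1979.

\bibitem{Urq95}
A.~Urquhart.
The complexity of propositional proofs.
\emph{Bull. Symb. Log.}, 1(4):425--467, 1995.

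\end{thebibliography}

\end{document}
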